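\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\e}{\mathfrak e}
\newcommand{\f}{\mathfrak f}
\newcommand{\z}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\bq}{\overline{\mathfrak q}}
\newcommand{\bl}{\overline{\mathfrak l}}
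\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathbf H}
\newcommand{\ii}{\mathrm i}
\newcommand{\cc}{\mathrm c}
\newcommand{\nc}{\mathrm{nc}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\title{Deformations of invariant complex structures on real semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the small deformations of a compact quotient $\Gamma\backslash G$ of a real semisimple Lie group with a regular complex structure. For non-compact simple $G$ outside one family, they are left-invariant for all lattices and all regular structures if and only if $G$ has Kazhdan's property (T) and is not $\SL(3,\R)$. For groups of inner type with property (T), we identify the Kuranishi space with an open subset of a Grassmannian. We also prove that compact quotients of their flag domains, including the non-classical period domains, are rigid. On $\SL(3,\R)$, automorphic forms give rise to deformations which are not left-invariant.
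\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout this article, $G$ is a connected linear real semisimple Lie group without compact factors, and $\Gamma$ is a cocompact lattice of $G$. A left-invariant complex structure $J$ on $G$ is \textit{regular} if it is also invariant under right translation by a Cartan subgroup. Such structures exist whenever $\dim G$ is even, and they make $\Gamma\backslash G$ a compact non-K\"ahler manifold.

Kwong \cite{kwong1} completed Snow's classification \cite{snow} of the regular structures. Extending work of Giusti and Podest\`a \cite{GP}, he determined which of them carry balanced or pluriclosed metrics. The Fino--Vezzoni conjecture is now known for all left-invariant structures on $\Gamma\backslash G$ \cite{kwong2}. These results concern complex structures which are invariant to begin with. Metrics can be averaged over $\Gamma\backslash G$, but complex structures cannot, so it is not clear how much of the moduli space the classification describes.

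A \textit{deformation} of $(\Gamma\backslash G,J)$ is a smooth family $J_s$ of complex structures on $\Gamma\backslash G$ with $J_0=J$. We call it \textit{left-invariant} if there is a smooth family of diffeomorphisms $f_s$, with $f_0=\mathrm{Id}$, such that $f_s^*J_s$ comes from a left-invariant structure on $G$ for all small $s$.

\begin{question}
Is every deformation of $(\Gamma\backslash G,J)$ left-invariant?
\end{question}

The analogous question for nilmanifolds has a positive answer whenever the Dolbeault cohomology is computed by invariant forms \cite{CFP,rollenske}. For compact Lie groups the answer is negative \cite{LMN,IK}. For non-compact semisimple groups, the results known to us concern the bi-invariant structure of a complex group. Raghunathan \cite{raghunathan} proved that it is rigid if there is no factor $\SL(2,\C)$, and Ghys \cite{ghys} described its deformations for $\SL(2,\C)$. Our main result treats all regular structures on all simple groups, apart from one family:

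\begin{maintheorem}\label{main}
Let $G$ be a non-compact simple Lie group of even dimension, whose Lie algebra is not $\so(3,2k+1)$ with $k\geq2$. The following are equivalent:
\begin{enumerate}[\normalfont (i)]
\item For every cocompact lattice $\Gamma$ and every regular complex structure $J$, every deformation of $(\Gamma\backslash G,J)$ is left-invariant.
\item $G$ has Kazhdan's property {\normalfont(T)}, and $G\neq \SL(3,\R)$.
\end{enumerate}
\end{maintheorem}

Recall that a non-compact simple Lie group has property (T) unless its Lie algebra is $\so(n,1)$ or $\su(n,1)$. The groups with Lie algebra $\so(3,2k+1)$, $k\geq2$, remain open, except for the Vogan diagrams covered by Theorem \ref{concave theorem}. We do not consider non-regular $J$.

\subsection{Refined statements}
Theorem \ref{main} follows from Theorems \ref{inner theorem}, \ref{concave theorem} and \ref{exotic theorem}. To state them, we recall the description of regular structures in \cite[\S4]{kwong1}.

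Let $\g$ be the Lie algebra of $G$, and let $\sigma$ be the conjugation of $\g^\C$. Let $\g=\fk\oplus\p$ be a Cartan decomposition, and let $\h=\ft\oplus\fa$ be a maximally compact Cartan subalgebra adapted to it. Write $K$ and $T$ for the connected subgroups with Lie algebras $\fk$ and $\ft$, and $\Phi$ for the roots of $(\g^\C,\h^\C)$. Up to conjugation, a regular structure $J=J(\Phi^+,\Delta_0,\fl)$ is given by:
\begin{enumerate}[(i)]
\item a positive system $\Phi^+$ with $\sigma\Phi^+=-\Phi^+$;
\item a set $\Delta_0$ of simple roots which is disjoint from $-\sigma\Delta_0$ and not adjacent to it;
\item a subspace $\fl\subseteq\h^\C$ containing the coroots of $\Delta_0$, with $\fl\oplus\sigma\fl=\h^\C$.
\end{enumerate}
Let $\RR_0$ be the set of roots in the span of $\Delta_0$. Set $\RR_1:=\Phi^+\setminus(\RR_0\cup\sigma\RR_0)$ and $\bl:=\sigma\fl$. The $(-\ii)$-eigenspace of $J$ is
\[
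\bq=\bl\oplus\bigoplus_{\alpha\in\sigma\RR_0}\g^\C_\alpha\oplus\bigoplus_{\alpha\in\RR_1}\g^\C_{-\alpha}.
\]
We say that $\g$ is \textit{inner} if $\fa=0$. In this case $\Delta_0=\emptyset$, and every left-invariant complex structure is regular \cite{snow}. We write $\Theta$ for the holomorphic tangent sheaf.

\begin{maintheorem}\label{inner theorem}
Suppose that $\g$ is inner and that every simple factor of $G$ has property {\normalfont(T)}.
\begin{enumerate}[\normalfont (a)]
\item Let $L\subseteq G$ be a compact subgroup which is the centraliser of a torus, and give $D=G/L$ any invariant complex structure. If $\Gamma$ is torsion-free, then
\[
H^0(\Gamma\backslash D,\Theta)=H^1(\Gamma\backslash D,\Theta)=0.
\]
In particular, $\Gamma\backslash D$ is rigid.
\item Let $\dim\h=2m$, and let $X=(\Gamma\backslash G,J)$ with $J=J(\Phi^+,\emptyset,\fl)$. Then
\[
H^0(X,\Theta)\cong\h^\C/\bl,\qquad H^1(X,\Theta)\cong\Hom(\bl,\h^\C/\bl).
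\]
The Kuranishi family of $X$ is obtained by varying $\bl$ in the Grassmannian of $m$-planes in $\h^\C$. Its base is smooth of dimension $m^2$.
\end{enumerate}
\end{maintheorem}

When $D$ is a Hermitian symmetric space, Part (a) is due to Calabi and Vesentini \cite{CV}. The manifolds $\Gamma\backslash D$ for general $D$ were introduced by Griffiths and Schmid \cite{GS}. Their vanishing theorems apply to sufficiently regular line bundles, and the constituents of $\Theta$ are not of this kind. The closest earlier result that we know of for non-classical $D$ is Horan's rigidity theorem \cite{horan} for quaternionic-K\"ahler manifolds of negative curvature, whose twistor spaces include some of the $\Gamma\backslash D$.

Our second result applies to groups which need not be inner. Let $\rho$ be half the sum of $\Phi^+$. Then $\rho$ lies in $\ii\ft^*$, and we call $\gamma\in\ii\ft^*$ \textit{positive} if $\langle\gamma,\rho\rangle>0$. This defines a positive system for $\fk$. We say that $\Phi^+$ is \textit{concave} if the following holds:
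\begin{equation}\label{concave}
\begin{gathered}
\text{for every highest weight $\gamma$ of the $K$-module $\p^\C$ and every}\\
\text{simple root $\alpha$ of $\fk$, both $\gamma$ and its reflection $s_\alpha\gamma$ are positive.}
\end{gathered}
\end{equation}
This condition depends only on the Vogan diagram of $\Phi^+$.

\begin{maintheorem}\label{concave theorem}
Suppose that every simple factor of $G$ has real rank at least $2$.
\begin{enumerate}[\normalfont (a)]
\item If $\Phi^+$ is concave, then every deformation of $(\Gamma\backslash G,J(\Phi^+,\Delta_0,\fl))$ is left-invariant, for all $\Delta_0$ and $\fl$.
\item If no simple factor of $\g$ is inner, $\fsl(3,\R)$, or $\so(3,2k+1)$ with $k\geq1$, then every $\Phi^+$ is concave.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{exotic theorem}
In each of the following cases, $(\Gamma\backslash G,J)$ has a deformation which is not left-invariant.
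\begin{enumerate}[\normalfont (a)]
\item $b_1(\Gamma)>0$, and $J=J(\Phi^+,\emptyset,\fl)$ for any $\Phi^+$ and $\fl$.
\item $G=\SL(3,\R)$, $\Gamma$ is a suitable finite-index subgroup of any given cocompact lattice, and $J$ is a suitable regular structure.
\end{enumerate}
\end{maintheorem}

Part (a) adapts Ghys's construction. Part (b) has a different origin, since lattices in $\SL(3,\R)$ are superrigid and have $b_1=0$. It occurs when $\fl$ is in resonance with the spectral parameter of an automorphic form.

By Theorem \ref{inner theorem}, the results of \cite{kwong1} describe a full neighbourhood in the moduli space:

\begin{corollary}\label{metrics}
Let $G$ be simple and inner, with property {\normalfont(T)} and $\dim\h=2m$. Let $J$ be a regular structure with Vogan diagram $\mathcal V$.
\begin{enumerate}[\normalfont (i)]
\item If $\mathcal V$ is not in \cite[Table 1]{kwong1}, then every small deformation of $(\Gamma\backslash G,J)$ is balanced, and none is pluriclosed.
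\item If $\mathcal V$ is in that table, then no small deformation is balanced. The pluriclosed ones form a (possibly empty) submanifold of codimension $m(m+1)/2$ in the Kuranishi space.
\end{enumerate}
\end{corollary}

\begin{examples}
\begin{enumerate}[(i)]
\item The period domains of weight $2$ with $h^{2,0},h^{1,1}\geq2$, and those of odd weight and total rank at least $4$, satisfy the hypotheses of Theorem \ref{inner theorem}(a). All their smooth compact quotients are rigid.
\item For $\g=\su(3,2)$, each $(\Gamma\backslash G,J)$ has complex dimension $12$ and depends on exactly four moduli, whatever the lattice.
\item For $\g=\fsl(2k+1,\R)$, Theorem \ref{concave theorem} applies to all regular structures when $k\geq2$. Its conclusion fails for $k=1$.
\end{enumerate}
\end{examples}

\subsection{Article outline and proof strategy}
In \S\ref{complexes}, we split the Dolbeault complex of $\Theta$ into an invariant part and a part with coefficients of mean zero. It suffices to show that the second part has no cohomology in degree $1$.

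For inner $\g$, we do this by comparing two estimates for the Casimir operator. Its eigenvalue on a cohomology class is non-negative, and is determined by a weight of $\Theta$. On the other hand, a class of degree at most $1$ involves a $K$-type whose highest weight is a sum of at most two roots. In \S\ref{small}, we use property (T) and the Dirac inequality to bound the Casimir operator from above on such $K$-types. The two estimates are incompatible, which proves Theorem \ref{inner theorem} in \S\ref{inner section}.

When $\g$ is not inner, the Cartan subgroup is non-compact, and infinitely many weights have to be considered. In \S\ref{concave section}, we show instead that the low-degree cohomology of an associated flag domain is finite-dimensional, and then use the rigidity of $\Gamma$. We prove Theorems \ref{exotic theorem} and \ref{main} in \S\ref{exotic section}.

\section{Dolbeault complexes on $\Gamma\backslash G$}\label{complexes}

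\subsection{Symmetrising Dolbeault classes}
Let $M:=C^\infty(\Gamma\backslash G,\C)$, on which $\g^\C$ acts by left-invariant vector fields. We have $M=\C\oplus M_0$, where $M_0$ consists of the functions of mean zero. The Casimir element $\Omega$ of $\g^\C$ is a symmetric operator on $M$. We set $M^c:=\ker(\Omega-c)$.

Given a subalgebra $\s\subseteq\g^\C$ and a finite-dimensional $\s$-module $V$, we write $H^i(\s,M\otimes V)$ for Lie algebra cohomology. If $X=(\Gamma\backslash G,J)$ and $E:=\g^\C/\bq$, then the cochain complex of $\bq$ with values in $M\otimes E$ is the Dolbeault complex of $\Theta$. Hence
\[
H^i(X,\Theta)=H^i(\bq,E)\oplus H^i(\bq,M_0\otimes E).
\]
We call the classes in the first summand \textit{invariant}.

\begin{lemma}\label{elliptic}
If $\s+\sigma\s=\g^\C$, then $H^i(\s,M\otimes V)$ is finite-dimensional. It is spanned by classes of cocycles with coefficients in the spaces $M^c$, $c\in\R$. The same holds for $M_0$.
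\end{lemma}
\begin{proof}
No non-zero real covector vanishes on $\s$, so the complex is elliptic. Fix Hermitian inner products on $\s$ and $V$. The adjoint of $Z\in\g^\C$ on $M$ is $-\sigma Z$, so the codifferential and the Laplacian are matrices over $U(\g^\C)$. They therefore commute with $\Omega$ and preserve the splitting $M=\C\oplus M_0$. Thus $\Omega$ restricts to a symmetric operator on the finite-dimensional space of harmonic cochains.
\end{proof}

The next result is the standard argument of \cite{CFP,rollenske}.

\begin{proposition}\label{kuranishi}
If $H^1(\bq,M_0\otimes E)=0$, then every deformation of $X$ is left-invariant. In general, the Kodaira--Spencer class of a left-invariant deformation is invariant.
\end{proposition}
\begin{proof}
The second statement is clear. For the first, choose a left-invariant Hermitian metric, and let $\mathcal G$ be the Green operator. Every deformation is induced from the Kuranishi family \cite{kuranishi}, whose members are the integrable power series solutions of
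\begin{equation}\label{recursion}
\varphi=\varphi_1+\tfrac12\overline\partial^*\mathcal G[\varphi,\varphi],\qquad \varphi_1\text{ harmonic}.
\end{equation}
By hypothesis, $\varphi_1$ has constant coefficients. The bracket, $\overline\partial^*$ and $\mathcal G$ all preserve forms with constant coefficients. By induction on the order, $\varphi$ is left-invariant.
\end{proof}

We often use the Hochschild--Serre spectral sequence of a subalgebra $\s\subseteq\s'$ and an $\s'$-module $N$:
\begin{equation}\label{HS}
E_1^{j,i}=H^i\big(\s,N\otimes\Lambda^j(\s'/\s)^*\big)\ \Longrightarrow\ H^{i+j}(\s',N).
\end{equation}

\subsection{The Casimir eigenvalue of a cohomology class}
Set $\n:=\bigoplus_{\alpha\in\Phi^+}\g^\C_{-\alpha}$ and $\fb:=\h^\C\oplus\n$. Then $\fb+\sigma\fb=\g^\C$. For $\Lambda\in(\h^\C)^*$, let $\C_\Lambda$ be the corresponding one-dimensional $\fb$-module, and put
\[
c(\Lambda):=\langle\Lambda+\rho,\Lambda+\rho\rangle-\langle\rho,\rho\rangle,
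\]
where $\langle\cdot,\cdot\rangle$ is the complex bilinear form dual to the Killing form. For a $\fb$-module $N$ on which the action of $\ft$ integrates to $T$, we use the relative cohomology
\[
\HH^i(N):=H^i(\fb,\ft^\C;N)=H^i(\fa^\C\oplus\n,N)^T.
\]

\begin{lemma}\label{casimir}
Suppose that $\Lambda|_\ft$ integrates to $T$. Every class in $\HH^i(M\otimes\C_\Lambda)$ is represented by a cocycle with coefficients in $M^{c(\Lambda)}$, and the same holds for $M_0$. In particular, these groups vanish unless $c(\Lambda)$ is real.
\end{lemma}
\begin{proof}
By the Casselman--Osborne lemma \cite{CO}, $\Omega$ acts on $H^*(\n,M)$ through the element of $U(\h^\C)$ whose value at the weight $-\Lambda$ is $c(\Lambda)$. Hence $\Omega-c(\Lambda)$ is nilpotent on $H^*(\fb,M\otimes\C_\Lambda)$. By Lemma \ref{elliptic}, the claim holds for this cohomology. The relative complex is a direct summand of the complex of $\fb$, and the projection commutes with $\Omega$.
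\end{proof}

\section{Small $K$-types}\label{small}

In this section, $\g$ is inner. We write $\Phi=\Phi_\cc\sqcup\Phi_\nc$ for the compact and non-compact roots, $\rho_\cc$ for half the sum of $\Phi_\cc^+$, and $W_K$ for the Weyl group of $K$. For $\tau\in\ii\ft^*$, let $\{\tau\}$ be the $\Phi_\cc^+$-dominant element of $W_K\tau$. We say that $\tau$ \textit{occurs} in $M^c$ if $M^c$ contains the irreducible $K$-module $V_\tau$ with highest weight $\tau$. Since $M^c$ is stable under complex conjugation, it then contains $V_\tau^*$ as well.

\subsection{The Dirac inequality}
For a positive system $\Psi\supseteq\Phi_\cc^+$, let $\rho_\nc(\Psi)$ be half the sum of $\Psi\cap\Phi_\nc$. If $\tau$ occurs in $M^c$, then
\begin{equation}\label{dirac}
c\leq\big|\{\tau-\rho_\nc(\Psi)\}+\rho_\cc\big|^2-|\rho|^2 .
\end{equation}
Indeed, let $S$ be the spin module of $\p$. Parthasarathy's formula for the square of the Dirac operator \cite{partha} gives $c\leq|\gamma+\rho_\cc|^2-|\rho|^2$ for every highest weight $\gamma$ of $V_\tau\otimes S$. The module $S$ is self-dual and contains $V_{\rho_\nc(\Psi)}$, so $\gamma=\{\tau-\rho_\nc(\Psi)\}$ is such a highest weight by \cite{PRV}.

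For $\xi\in\ii\ft$, define
\[
\|\xi\|_\nc:=\sum_{\beta\in\Phi_\nc^+}|\beta(\xi)|,\qquad \|\xi\|_\infty:=\max_{\alpha\in\Phi}|\alpha(\xi)|.
\]
Both are norms, because $\g$ has no compact factors. Consider the polytope
\[
P:=\{\tau\in\ii\ft^*:\tau(\xi)\leq\|\xi\|_\nc\text{ for all }\xi\in\ii\ft\}.
\]
The highest weights in $P$ are the \textit{unitarily small} $K$-types of Salamanca-Riba and Vogan \cite{SV}. The following bound is essentially known (see \cite{SV,dong}). We give a short proof.

\begin{lemma}\label{polytope}
Suppose that $\tau$ occurs in $M^c$. If $\tau\in P$, then $c\leq0$. If $\tau$ is a non-zero interior point of $P$, then $c<0$.
\end{lemma}
\begin{proof}
Assume first that $\tau$ is an interior point. Then
\[
F(\xi):=\sum_{\beta\in\Phi^+_\nc}\log\cosh\beta(\xi)-\tau(\xi)
\]
tends to $+\infty$ at infinity, so it attains a minimum. The sum is $W_K$-invariant and $\tau$ is dominant, so there is a $\Phi_\cc^+$-dominant minimiser $\xi$. Choose a positive system $\Psi\supseteq\Phi_\cc^+$ which is non-negative on $\xi$. The equation $dF(\xi)=0$ reads
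\[
\tau=\sum_{\beta\in\Psi\cap\Phi_\nc}x_\beta\beta,\qquad x_\beta=\tanh\beta(\xi)\in[0,1).
\]
If $\tau$ is a boundary point, apply this to $s\tau$ and let $s\uparrow1$. We obtain such an expression with $x_\beta\in[0,1]$.

The vector $\{\tau-\rho_\nc(\Psi)\}+\rho_\cc$ has the same length as $v:=\tau-\rho_\nc(\Psi)+w\rho_\cc$, for some $w\in W_K$. We can write $v=\sum_{\alpha\in\Psi}y_\alpha\alpha$ with $|y_\alpha|\leq\frac12$, where $y_\beta=x_\beta-\frac12$ for non-compact $\beta$. Every vector of this form satisfies
\[
|v|^2\leq\tfrac12\sum_{\alpha\in\Psi}|\langle\alpha,v\rangle|\leq|\rho|\,|v|,
\]
because the middle term is the inner product of $v$ with a Weyl conjugate of $\rho$. Thus $|v|\leq|\rho|$, and \eqref{dirac} gives $c\leq0$.

If $\tau$ is a non-zero interior point, then some $x_\beta$ lies in $(0,1)$. So $v$ is the midpoint of two distinct vectors of the same form, and $|v|<|\rho|$.
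\end{proof}

\subsection{Sums of two roots}

\begin{lemma}\label{norms}
Let $\g$ be simple and inner, with property {\normalfont(T)}. If $\g$ is not $\fsp(4,\R)$ or $\fsp(n,1)$, then $\|\xi\|_\nc\geq2\|\xi\|_\infty$ for all $\xi\in\ii\ft$.
\end{lemma}
\begin{proof}
We go through the classification, using standard coordinates for $\xi$.

\textit{$\su(p,q)$ with $p,q\geq2$.} Here $\|\xi\|_\nc=\sum_{i,j}|x_i-y_j|$, and $\|\xi\|_\infty$ is the largest difference of two coordinates. Any two vertices of the complete bipartite graph $K_{p,q}$ are joined by two edge-disjoint paths. Apply the triangle inequality along each.

\textit{$\so(2p,q)$ with $p\geq1$, $q\geq2$, and $2p+q\geq6$.} Put $k=\lfloor q/2\rfloor$. Then $p\geq2$ or $k\geq2$, and
\[
\|\xi\|_\nc\geq2\sum_{i\leq p,\,j\leq k}\max(|x_i|,|y_j|).
\]
Any two of the numbers $|x_i|,|y_j|$ appear in two distinct terms of the sum, one in each. Since $\|\xi\|_\infty$ is the sum of the largest two, the claim follows.

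\textit{$\fsp(p,q)$ with $p,q\geq2$.} Here $\|\xi\|_\nc=2\sum_{i,j}\max(|x_i|,|y_j|)$. The largest of the numbers $|x_i|,|y_j|$ equals $\frac12\|\xi\|_\infty$, and it appears in at least two terms.

\textit{$\fsp(2n,\R)$ with $n\geq3$.} We may assume that $\|\xi\|_\infty=2|x_1|$. Then
\[
\|\xi\|_\nc\geq2|x_1|+\sum_{j\geq2}\big(|x_1+x_j|+|x_j|\big)\geq(n+1)|x_1|.
\]

\textit{$\so^*(2n)$ with $n\geq4$.} Here $\|\xi\|_\nc=\sum_{i<j}|x_i+x_j|$. For the root $x_1-x_2$, use $x_1-x_2=(x_1+x_j)-(x_2+x_j)$ with $j=3,4$. For the root $x_1+x_2$, use the term $|x_1+x_2|$ and the identity $x_1+x_2=(x_1+x_3)+(x_2+x_4)-(x_3+x_4)$.

\textit{$\g_{2(2)}$.} The compact roots are $\pm2x,\pm2y$, and the non-compact roots are $\pm x\pm y$ and $\pm x\pm3y$. For $x,y\geq0$, we find
\[
\|\xi\|_\nc=2\max(x,y)+2\max(x,3y)\geq2\max(2x,x+3y)=2\|\xi\|_\infty.
\]

\textit{$\f_{4(-20)}$.} Let $|x_1|$ be the largest of the $|x_i|$. Then
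\[
\|\xi\|_\nc=\tfrac12\sum|x_1\pm x_2\pm x_3\pm x_4|\geq4|x_1|\geq2\|\xi\|_\infty.
\]

\textit{The remaining exceptional algebras.} For this case only, normalise the inner product so that long roots have squared length $2$. Then $\sum_{\Phi^+}\alpha(\xi)^2=h|\xi|^2$, where $h$ is the dual Coxeter number of $\g^\C$. Each simple ideal of $\fk^\C$ contains a long root, so $\sum_{\Phi_\cc^+}\alpha(\xi)^2\leq h'|\xi|^2$, where $h'$ is the largest dual Coxeter number of these ideals. Therefore,
\[
\|\xi\|_\nc\|\xi\|_\infty\geq\sum_{\beta\in\Phi_\nc^+}\beta(\xi)^2\geq(h-h')|\xi|^2\geq\tfrac12(h-h')\|\xi\|_\infty^2 .
\]
The following table shows that $h-h'\geq4$.
\[
\begin{array}{c|cccccccc}
\g&\f_{4(4)}&\e_{6(2)}&\e_{6(-14)}&\e_{7(7)}&\e_{7(-5)}&\e_{7(-25)}&\e_{8(8)}&\e_{8(-24)}\\\hline
h&9&12&12&18&18&18&30&30\\
h'&4&6&8&8&10&12&14&18
\end{array}\qedhere
\]
\end{proof}

\begin{proposition}\label{bounds}
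Suppose that every simple factor of $G$ has property {\normalfont(T)}, and that $\tau$ occurs in $M^c$.
\begin{enumerate}[\normalfont (i)]
\item If $\tau$ is a non-compact root, then $c<0$.
\item If $\tau$ is zero or a root, then $c\leq0$.
\item If $\tau=\mu+\beta$ with $\mu\in\Phi$ and $\beta\in\Phi_\nc$, then $c\leq|\mu|^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume first that $\g$ is simple. In the cases covered by Lemma \ref{norms}, all roots are interior points of $P$, and all sums of two roots lie in $P$. The result then follows from Lemma \ref{polytope}. In the other two cases, we normalise the inner product so that the standard basis is orthonormal.

Let $\g=\fsp(4,\R)$. Then $\Phi_\cc^+=\{e_1-e_2\}$, and $P$ is given by $|\tau_1|\leq3$, $|\tau_2|\leq3$ and $|\tau_1-\tau_2|\leq4$. All roots are interior points, and $\mu+\beta\in P$ unless $\mu=\beta$ is long. In the latter case $\tau$ is $4e_1$ or $-4e_2$, and by symmetry we may take $\tau=4e_1$. Choose $\Psi$ with $\rho_\nc(\Psi)=(\frac32,-\frac12)$. Then \eqref{dirac} gives $c\leq|(3,0)|^2-5=4=|\mu|^2$.

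Let $\g=\fsp(n,1)$ with $n\geq2$. The non-compact roots are $\pm e_i\pm f$, and $\|\xi\|_\nc=2\sum_i\max(|x_i|,|y|)$. Hence $P$ contains $\sum a_ie_i+bf$ whenever all $|a_i|\leq2$ and $\sum|a_i|+|b|\leq2n$. So all roots lie in $P$, and the non-compact ones are interior points. Moreover, a dominant $\tau=\mu+\beta$ lies in $P$ unless $\mu=2e_1$ and $\tau=3e_1+f$. In this case, let $\Psi$ be given by the order $e_1>f>e_2>\dots>e_n>0$. Then $\rho_\nc(\Psi)=e_1+(n-1)f$, and \eqref{dirac} gives
\[
c\leq(n+2)^2+(n-1)^2-(n+1)^2-n^2=4=|\mu|^2.
\]

For semisimple $\g$, the polytope $P$ is the product of the polytopes of the factors. This settles everything except the two special weights above. For these, note that the right side of \eqref{dirac} is a sum over the factors, and that a factor on which $\tau$ vanishes contributes at most $0$.
\end{proof}

\section{The inner case}\label{inner section}

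In this section, $\g$ is inner and every simple factor of $G$ has property (T). Since $\fa=0$, we have $\HH^i(N)=H^i(\n,N)^T$.

\begin{proposition}\label{vanishing}
For $i\leq1$, we have $\HH^i(M_0)=0$, and $\HH^i(M\otimes\C_\mu)=0$ for all $\mu\in\Phi^+$.
\end{proposition}
\begin{proof}
Let $\mu\in\Phi^+\cup\{0\}$, and set $c:=c(\mu)$ and $N:=M_0\cap M^{c}$. If $\mu=0$, then $c=0$. Otherwise,
\begin{equation}\label{lower}
c=|\mu|^2+2\langle\mu,\rho\rangle>|\mu|^2,
\end{equation}
and so $N=M^c$. By Lemma \ref{casimir}, it is enough to show that $\HH^i(N\otimes\C_\mu)=0$ for $i\leq1$.

Apply the $T$-invariant part of \eqref{HS} to $\n_\fk:=\n\cap\fk^\C\subseteq\n$. The module $(\n/\n_\fk)^*$ has a filtration with quotients $\C_\beta$, $\beta\in\Phi_\nc^+$. It therefore suffices to show that the groups
\[
H^0(\n_\fk,N\otimes\C_\mu)^T,\qquad H^1(\n_\fk,N\otimes\C_\mu)^T,\qquad H^0(\n_\fk,N\otimes\C_{\mu+\beta})^T
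\]
all vanish.

By Kostant's theorem \cite{kostant}, $H^i(\n_\fk,N\otimes\C_\nu)^T$ vanishes unless $N$ contains some $V_\tau^*$ with
\[
\nu+\rho_\cc=w(\tau+\rho_\cc),\qquad w\in W_K\text{ of length }i.
\]
The theorem applies to the smooth $K$-module $N$ for the following reason. The Casimir element of $\fk$ acts on this cohomology by a scalar, and after subtracting that scalar it is invertible on the complement of finitely many isotypic components.

Suppose that $\mu=0$. The second group vanishes, because $\rho_\cc=w(\tau+\rho_\cc)$ forces $w=1$. For the third, $\tau=\beta$ is excluded by Proposition \ref{bounds}(i). For the first, $\tau=0$, so consider a $K$-invariant $f\in N$. If $X_j$ is an orthonormal basis of $\p$, then $0=\langle\Omega f,f\rangle=-\sum\|X_jf\|^2$. Thus $f$ is constant, and $f=0$.

Suppose that $\mu\in\Phi^+$. For the first and third groups, $\tau$ is $\mu$ or $\mu+\beta$. For the second, $\tau=\mu-(\langle\mu,\alpha^\vee\rangle+1)\alpha$ for a simple root $\alpha$ of $\fk$. Dominance of $\tau$ forces $\langle\mu,\alpha^\vee\rangle\leq-2$, so $\tau$ lies in the $\alpha$-string through $\mu$, and is a root or zero. In every case, Proposition \ref{bounds} gives $c\leq|\mu|^2$, contradicting \eqref{lower}.
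\end{proof}

\begin{proof}[Proof of Theorem \ref{inner theorem}]
(a) Choose $T\subseteq L$ and $\Phi^+$ so that $\fb$ lies in the parabolic subalgebra $\fb_L$ spanned by the Lie algebra of $L$ and the antiholomorphic directions of $D$. The map $\Gamma\backslash G/T\to\Gamma\backslash D$ is a holomorphic bundle of flag manifolds, so pulling back $\Theta$ does not change its cohomology. Thus
\[
H^i(\Gamma\backslash D,\Theta)=\HH^i(M\otimes\g^\C/\fb_L).
\]
The weights of $\g^\C/\fb_L$ are positive roots, so this vanishes for $i\leq1$ by Proposition \ref{vanishing}.

(b) Here $\bq=\bl\oplus\n$. The torus $T$ acts on $H^i(\bq,M\otimes E)$, and $\bl$ acts trivially. A weight of $T$ which vanishes on $\bl$ also vanishes on $\fl$, so it is zero. Hence the cohomology is computed by $T$-invariant cochains, and
\[
H^*(X,\Theta)=\Lambda^*\bl^{\,*}\otimes\HH^*(M\otimes E).
\]
Consider the exact sequence $0\to\h^\C/\bl\to E\to\g^\C/\fb\to0$. By Proposition \ref{vanishing},
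\[
\HH^i(M\otimes E)=H^i(\n,\C)^T\otimes\h^\C/\bl\qquad\text{for }i\leq1.
\]
This is $\h^\C/\bl$ for $i=0$. It is zero for $i=1$, since $\n^*$ has no zero weight. The formulas for $H^0$ and $H^1$ follow. The family obtained by varying $\bl$ has the identity of $\Hom(\bl,\h^\C/\bl)$ as its Kodaira--Spencer map, so it is the Kuranishi family.
\end{proof}

\begin{proof}[Proof of Corollary \ref{metrics}]
Varying $\fl$ does not change $\mathcal V$. By \cite[Theorems B and C]{kwong1} and symmetrisation, the quotient is balanced if and only if $\mathcal V$ is not in the table. It is pluriclosed if and only if $\mathcal V$ is in the table and $\fl$ is isotropic for the Killing form. The isotropic $m$-planes in $\C^{2m}$ form a submanifold of dimension $m(m-1)/2$.
\end{proof}

\section{The concave case}\label{concave section}

In this section, every simple factor of $G$ has real rank at least $2$, and $J=J(\Phi^+,\Delta_0,\fl)$. Until the proof of Theorem \ref{concave theorem}(b), we assume that $\Phi^+$ is concave.

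Let $\fr$ be the semisimple subalgebra generated by the root spaces of $\RR_0$, and let $\fu:=\bigoplus_{\alpha\in\RR_1}\g^\C_{-\alpha}$. The condition on $\Delta_0$ implies that $[\fr,\sigma\fr]=0$, and that
\[
\fb_0:=\m\oplus\fu,\qquad\m:=\h^\C+\fr+\sigma\fr=\z\oplus\fr\oplus\sigma\fr,
\]
is a parabolic subalgebra stable under the Cartan involution. Here $\z$ is the centre of $\m$. The subalgebra $\m\cap\g$ is the Lie algebra of the centraliser $L$ of a torus in $T$. The group $L$ is connected, but need not be compact. We give $D:=G/L$ the complex structure whose antiholomorphic tangent space is $\fu$.

\subsection{Cohomology of the flag domain}
We use the ampleness of the normal bundle of a compact cycle in the sense of Sommese \cite{sommese}. This approach to the concavity of flag domains is developed in \cite{HHS}.

\begin{lemma}\label{finite}
Let $\mathcal W$ be the holomorphic bundle on $D$ associated with a finite-dimensional $L$-module. Then $H^i(D,\mathcal W)$ is finite-dimensional for $i\leq1$.
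\end{lemma}
\begin{proof}
The orbit $C=K/(K\cap L)$ is a compact complex submanifold of $D$, say of dimension $d$. Its conormal bundle $\mathcal N^*$ is the homogeneous bundle with fibre $\fu\cap\p^\C$.

By Wong's theorem \cite{wong}, $H^i(D,\mathcal W)$ is a Hausdorff Fr\'echet $G$-module. Its $K$-finite vectors are obtained by applying the $i$th Zuckerman functor to the module of formal sections of $\mathcal W$ at the base point. Filter the latter module by order of vanishing along $C$, as in the proof of \cite[Theorem 5.35]{KV}. This shows that each $K$-type occurs in $H^i(D,\mathcal W)$ at most as often as it does in
\[
\bigoplus_{k\geq0}H^i(C,\mathcal W\otimes\Sym^k\mathcal N^*).
\]
So it suffices to show that the summands vanish for $i\leq1$ and large $k$. We may assume that $\mathcal N\neq0$.

Since $\mathcal N^*$ is a subbundle of $C\times\p^\C$, there is a $K^\C$-equivariant map $\phi$ from the space of lines in $\mathcal N^*$ to $\mathbb P(\p^\C)$. We claim that its fibres have dimension at most $d-2$. Let $B\subseteq K^\C$ be the Borel subgroup with Lie algebra $\fb\cap\fk^\C$. The points with fibres of maximal dimension form a closed $K^\C$-invariant set, which contains a $B$-fixed line $\C x$ by Borel's fixed point theorem. The weight of $x$ is $w_0\gamma$, where $\gamma$ is a highest weight of $\p^\C$ and $w_0$ is the longest element of the Weyl group of $K$.

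Since $\fu\subseteq\n$, it is enough to show that
\[
Y:=\{k\in K^\C:\Ad(k)x\in\n\cap\p^\C\}
\]
has codimension at least $2$ in $K^\C$. The space $\n\cap\p^\C$ is $B$-stable, and is the sum of the negative weight spaces of $\p^\C$. Hence $Y$ is the union of the Bruhat cells $BwB$ for which $ww_0\gamma$ is negative. The cells of codimension at most $1$ are those of $w=w_0$ and $w=s_\alpha w_0$, with $\alpha$ simple. By \eqref{concave}, none of them lies in $Y$. This proves the claim.

The direct image of $\phi^*\mathcal O(k)$ on $C$ is $\Sym^k\mathcal N$. Let $\mathcal F$ be any vector bundle on $C$. The Leray spectral sequence of $\phi$ and Serre's vanishing theorem give $H^j(C,\mathcal F\otimes\Sym^k\mathcal N)=0$ for $j\geq d-1$ and large $k$. The result follows by Serre duality.
\end{proof}

\subsection{Descending to $\Gamma\backslash G$}
We call a subalgebra $\s\subseteq\g^\C$ \textit{$1$-acyclic} if $H^i(\s,M_0\otimes V)=0$ for $i\leq1$ and all finite-dimensional $\s$-modules $V$. It suffices to check this for irreducible $V$.

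\begin{proposition}\label{parabolic}
The subalgebra $\fb_0$ is $1$-acyclic.
\end{proposition}
\begin{proof}
Let $V$ be irreducible. Then $\fu$ acts trivially on $V$, and the weights of $\ft$ on $V$ are congruent modulo the characters of $T$.

Suppose that these weights are not characters of $T$. Then all weights of $\ft$ on the finite-dimensional space $H^i(\fb_0,M_0\otimes V)$ are non-zero. Since $\ft\subseteq\fb_0$ acts trivially on cohomology, this space vanishes.

Otherwise, $V$ integrates to $L$, because $\pi_1(T)\to\pi_1(L)$ is surjective. Let $\mathcal W$ be the associated bundle on $D$, and set
\[
A^i:=H^i(\fb_0,C^\infty(G)\otimes V).
\]
This is the cohomology of the inverse image of the sheaf $\mathcal O(\mathcal W)$ under $G\to D$. The Leray spectral sequence gives $A^0=H^0(D,\mathcal W)$ and an exact sequence
\[
0\to H^1(D,\mathcal W)\to A^1\to H^0(D,\mathcal W)\otimes H^1(L,\C).
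\]
By Lemma \ref{finite}, $A^0$ and $A^1$ are finite-dimensional. In particular they are Hausdorff, and $G$ acts continuously on them by left translation. By the Borel density theorem, their $\Gamma$-fixed vectors are $G$-fixed.

Let $f$ be a cocycle of degree $i\leq1$ with values in $M_0\otimes V$, and lift it to $G$. Its class in $A^i$ is $\Gamma$-fixed, hence $G$-fixed. So the left translates $f(g\,\cdot)$, for $g\in\Gamma\backslash G$, all have the same class. Their average over $\Gamma\backslash G$ is the mean of $f$, which is zero. Thus the class of $f$ in $A^i$ vanishes. This settles the case $i=0$.

If $i=1$, write $f=du$ with $u\in C^\infty(G)\otimes V$. Then $\gamma\mapsto\gamma u-u$ is a cocycle of $\Gamma$ with values in $A^0$. Since all factors have real rank at least $2$, we have $H^1(\Gamma,A)=0$ for every finite-dimensional $G$-module $A$ \cite[Chapters V and VII]{BW}. We can therefore make $u$ invariant under $\Gamma$ by adding an element of $A^0$. Projecting $u$ to $M_0\otimes V$ shows that $f$ is a coboundary.
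\end{proof}

\begin{lemma}\label{descent}
Let $\s\subseteq\s'$ be subalgebras of $\g^\C$.
\begin{enumerate}[\normalfont (i)]
\item If $\s$ is $1$-acyclic, then so is $\s'$.
\item Suppose that $\s'$ is $1$-acyclic, that $\s$ is an ideal of $\s'$, and that $\s+\sigma\s=\g^\C$. Then $H^i(\s,M_0\otimes V)=0$ for $i\leq1$ and all finite-dimensional $\s'$-modules $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{HS}. For (ii), let $i\leq1$ be minimal such that $U:=H^i(\s,M_0\otimes V)$ is non-zero. By Lemma \ref{elliptic}, $U$ is a finite-dimensional $\s'/\s$-module. By minimality of $i$, the spectral sequence of the ideal $\s$ gives
\[
H^i(\s',M_0\otimes V\otimes U^*)\cong(U\otimes U^*)^{\s'/\s}.
\]
The left side vanishes, while the right side contains the identity of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{concave theorem}]
(a) In general, $\bq$ is not an ideal of $\fb_0$, because the roots in $\RR_0$ need not vanish on $\bl$. We therefore pass through the subalgebras
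\[
\e:=\z\oplus\sigma\fr\oplus\fu,\qquad\f:=\h^\C+\bq.
\]

First, $\e$ is an ideal of $\fb_0$, and $\e+\sigma\e=\g^\C$. Since $\fu=[\z,\fu]$, it acts trivially on each irreducible $\e$-module. Such a module extends to $\fb_0$ by letting $\fr$ act trivially. By Proposition \ref{parabolic} and Lemma \ref{descent}(ii), $\e$ is $1$-acyclic.

Next, $\e\subseteq\f$, so $\f$ is $1$-acyclic by Lemma \ref{descent}(i). Finally, $\bq$ is an ideal of $\f$ because $J$ is regular, and $E$ is an $\f$-module. By Lemma \ref{descent}(ii), $H^1(\bq,M_0\otimes E)=0$. Now apply Proposition \ref{kuranishi}.

(b) We may assume that $\g$ is simple. Then $\p^\C$ is irreducible. Its highest weight $\gamma$ is listed below, for all remaining algebras of real rank at least $2$ which are not inner.
\[
\begin{array}{c|c|c}
\g&\fk&\gamma\\\hline
\text{complex, of rank}\geq2&\text{compact form}&\text{highest root}\\
\fsl(n,\mathbb H),\ n\geq3&\fsp(n)&\text{highest short root}\\
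\e_{6(-26)}&\f_4&\text{highest short root}\\
\fsl(n,\R),\ n\geq5&\so(n)&2e_1\\
\so(2p+1,2q+1),\ p,q\geq2&\so(2p+1)\oplus\so(2q+1)&e_1+f_1\\
\e_{6(6)}&\fsp(4)&e_1+e_2+e_3+e_4
\end{array}
\]
In the first three rows, $\gamma$ is a positive root of $\fk$ which is not simple, so each $s_\alpha\gamma$ is a positive root. In the last three rows, the reflections $s_\alpha\gamma\neq\gamma$ are, respectively,
\[
2e_2;\qquad e_2+f_1\text{ and }e_1+f_2;\qquad e_1+e_2+e_3-e_4.
\]
These weights, and $\gamma$ itself, are sums of positive roots of $\fk$. Hence \eqref{concave} holds for every $\Phi^+$.
\end{proof}

\section{Deformations which are not left-invariant}\label{exotic section}

In this section $\Delta_0=\emptyset$, so that $\bq=\bl\oplus\n$. By Proposition \ref{kuranishi}, it suffices to find deformations whose Kodaira--Spencer class is not invariant.

\subsection{Twisting by a character of $\Gamma$}

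\begin{proof}[Proof of Theorem \ref{exotic theorem}{\normalfont(a)}]
Let $\chi:\Gamma\to\R$ be a non-zero homomorphism, and let $0\neq Z\in\ft$. Choose a smooth right $K$-invariant function $u$ on $G$ with $u(\gamma g)=u(g)+\chi(\gamma)$. The maps $F_s(g):=g\exp(su(g)Z)$ are diffeomorphisms of $G$, and
\[
F_s(\gamma g)=\gamma F_s(g)\exp(s\chi(\gamma)Z).
\]
Since $J$ is right $T$-invariant, the structures $F_s^*J$ descend to $\Gamma\backslash G$. Up to a non-zero constant, the Kodaira--Spencer class of this family is the image in $H^1(X,\Theta)$ of
\[
\kappa:=[a^{0,1}\otimes Z^{1,0}]\in H^1(\bq,M\otimes\h^\C/\bl),\qquad a:=du.
\]
The mean of $a$ is a closed invariant $1$-form, so it vanishes. Thus $\kappa$ has coefficients in $M_0$, and it suffices to show that its image is non-zero.

First, $\kappa\neq0$. Indeed, suppose that $a^{0,1}=\overline\partial f$. Then $da=0$ gives $\partial\overline\partial\operatorname{Im}f=0$. So $\operatorname{Im}f$ is constant and $a$ is exact, contradicting $\chi\neq0$.

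Both $\h$ and $\Omega$ act by zero on de Rham cohomology, so they annihilate $\kappa$. Suppose that $\kappa$ lies in the image of the connecting map from $H^0(\bq,M_0\otimes\g^\C/\fb)$. This map commutes with $\h$ and $\Omega$, and its domain is finite-dimensional. So the domain contains a non-zero element annihilated by $\h$ and $\Omega$. The leading term of this element in the weight filtration of $\g^\C/\fb$ is a non-zero element of $H^0(\fb,M^0\otimes\C_\mu)$, with $\mu\in\Phi^+$. This is impossible by Lemma \ref{casimir}, because $c(\mu)>0$.
\end{proof}

\subsection{Automorphic deformations of $\Gamma\backslash\SL(3,\R)$}

\begin{proof}[Proof of Theorem \ref{exotic theorem}{\normalfont(b)}]
Here $\ft$ and $\fa$ are one-dimensional. We write elements of $(\h^\C)^*$ as pairs $(k,z)$, recording their restrictions to $\ft$ and $\fa$, in such a way that the positive roots are
\[
\alpha=(1,1),\qquad(1,-1),\qquad\rho=(2,0).
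\]
Then $(k,z)|_\ft$ integrates to $T$ if and only if $k\in\mathbb Z$. Up to a positive factor,
\[
c(k,z)=(k+2)^2+3z^2-4.
\]

\textit{Step 1: an automorphic class.} Let $D=G/\exp\h$, and let $\mathcal L_\Lambda$ be the line bundle on $D$ associated with $\Lambda=(k,z)$. Fix an integer $k\leq-10$, and let $z$ be imaginary. By \cite{wong} and \cite[Chapters V, VIII and XI]{KV}, we have $H^0(D,\mathcal L_\Lambda)=0$, and $H^1(D,\mathcal L_\Lambda)$ is the maximal globalisation of an irreducible tempered representation $\pi_\Lambda$. This representation is induced from the discrete series of $\mathrm{GL}(2,\R)$.

By the classification of the unitary dual \cite{vogan}, every irreducible unitary representation with infinitesimal character close to $\Lambda+\rho$ is of the form $\pi_{(k,z')}$, with $z'$ imaginary and close to $z$. Hence the $\pi_{(k,z)}$ with $z\in\ii(1,2)$ form an open subset of the unitary dual. It has positive Plancherel measure. Apply the limit multiplicity theorem \cite[Theorem 1.2]{ABB} to a tower of normal subgroups of the given lattice with trivial intersection. We obtain a finite-index subgroup $\Gamma$ and some $z\in\ii(1,2)$ such that the contragredient of $\pi_\Lambda$ occurs in $L^2(\Gamma\backslash G)$.

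Evaluation at the identity gives a non-zero $\Gamma$-fixed distribution vector of $\pi_\Lambda$, and hence a non-zero $\Gamma$-fixed class in $H^1(D,\mathcal L_\Lambda)$. The fibres of $G/T\to D$ are contractible, so $H^i(D,\mathcal L_\Lambda)=\HH^i(C^\infty(G)\otimes\C_\Lambda)$. Since this vanishes for $i=0$, we conclude that
\[
\HH^1(M\otimes\C_\Lambda)=H^1(D,\mathcal L_\Lambda)^\Gamma\neq0.
\]

\textit{Step 2: the complex structure.} Set $\lambda:=\Lambda-\alpha=(k-1,z-1)$, and let $\bl:=\ker\lambda$. We have $\sigma\lambda=(1-k,\overline z-1)$, which is linearly independent of $\lambda$. So $\fl:=\sigma\bl$ is complementary to $\bl$, and defines a regular structure $J$.

Since $\fb=\ft^\C\oplus\bq$ and $\lambda$ vanishes on $\bq$, the weight space of $T$ in $H^i(X,\Theta)$ with weight $-j\lambda|_\ft$ is $\HH^i(M\otimes E\otimes\C_{j\lambda})$. The weights $\mu$ of $E$ are $0$ and the three positive roots, each with multiplicity one.

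Let $j\geq1$. The second coordinate of $j\lambda+\mu$ has non-zero imaginary part, and its real part vanishes only when $j=1$ and $\mu=\alpha$. In all other cases, $c(j\lambda+\mu)$ is not real. By Lemma \ref{casimir},
\[
\HH^1(M\otimes E\otimes\C_\lambda)\cong\HH^1(M\otimes\C_\Lambda)\neq0,\qquad\HH^2(M\otimes E\otimes\C_{j\lambda})=0\quad(j\geq2).
\]

\textit{Step 3: integration.} Choose a left-invariant, right $T$-invariant Hermitian metric, and a non-zero harmonic $\varphi_1$ of weight $-\lambda|_\ft$. Solve \eqref{recursion} with initial term $s\varphi_1$. The coefficient of $s^j$ in $\varphi$, and in $[\varphi,\varphi]$, has weight $-j\lambda|_\ft$. By Step 2, the harmonic part of $[\varphi,\varphi]$ vanishes, so $\varphi$ is integrable for small $s$. The Casimir element acts on the class of $\varphi_1$ by $c(\Lambda)>0$, so this class is not invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
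Assume (ii). If $\g$ is inner, then (i) follows from Theorem \ref{inner theorem}(b). Otherwise, $G$ has real rank at least $2$. The algebra $\so(3,3)$ has odd dimension, and the algebras $\so(3,2k+1)$ with $k\geq2$ are excluded. So Theorem \ref{concave theorem} applies.

Conversely, if $G$ does not have property (T), then it has a cocompact lattice with $b_1>0$, by Millson \cite{millson} for $\so(n,1)$ and Kazhdan \cite{kazhdan} for $\su(n,1)$. Then (i) fails by Theorem \ref{exotic theorem}(a). If $G=\SL(3,\R)$, then (i) fails by Theorem \ref{exotic theorem}(b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB} M. Ab\'ert, N. Bergeron, I. Biringer, T. Gelander, N. Nikolov, J. Raimbault and I. Samet, \emph{On the growth of $L^2$-invariants for sequences of lattices in Lie groups}, Ann. of Math. 185 (2017).

\bibitem{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

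\bibitem{CV} E. Calabi and E. Vesentini, \emph{On compact, locally symmetric K\"ahler manifolds}, Ann. of Math. 71 (1960).

\bibitem{CO} W. Casselman and M. S. Osborne, \emph{The $\n$-cohomology of representations with an infinitesimal character}, Compositio Math. 31 (1975).

\bibitem{CFP} S. Console, A. Fino and Y. S. Poon, \emph{Stability of abelian complex structures}, Internat. J. Math. 17 (2006).

\bibitem{dong} C.-P. Dong, \emph{Spin norm, pencils, and the u-small convex hull}, Proc. Amer. Math. Soc. 144 (2016).

\bibitem{ghys} \'E. Ghys, \emph{D\'eformations des structures complexes sur les espaces homog\`enes de $\SL(2,\C)$}, J. Reine Angew. Math. 468 (1995).

\bibitem{GP} F. Giusti and F. Podest\`a, \emph{Real semisimple Lie groups and balanced metrics}, Rev. Mat. Iberoam. 39 (2023).

\bibitem{GS} P. Griffiths and W. Schmid, \emph{Locally homogeneous complex manifolds}, Acta Math. 123 (1969).

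\bibitem{HHS} J. Hong, A. Huckleberry and A. Seo, \emph{Normal bundles of cycles in flag domains}, S\~ao Paulo J. Math. Sci. 12 (2018).

\bibitem{horan} R. Horan, \emph{A rigidity theorem for quaternionic-K\"ahler manifolds}, Differential Geom. Appl. 6 (1996).

\bibitem{IK} H. Ishida and H. Kasuya, \emph{Non-invariant deformations of left-invariant complex structures on compact Lie groups}, Forum Math. 34 (2022).

\bibitem{kazhdan} D. Kazhdan, \emph{Some applications of the Weil representation}, J. Analyse Math. 32 (1977).

\bibitem{KV} A. Knapp and D. Vogan, \emph{Cohomological induction and unitary representations}, Princeton Univ. Press, 1995.

\bibitem{kostant} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961).

\bibitem{kuranishi} M. Kuranishi, \emph{New proof for the existence of locally complete families of complex structures}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965.

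\bibitem{kwong1} J. Kwong, \emph{Balanced and pluriclosed metrics on real semisimple Lie groups}, arXiv:2604.25239.

\bibitem{kwong2} J. Kwong, \emph{The Fino--Vezzoni conjecture on homogeneous spaces}, arXiv:2608.08665.

\bibitem{LMN} J.-J. Loeb, M. Manjar\'in and M. Nicolau, \emph{Complex and CR-structures on compact Lie groups associated to abelian actions}, Ann. Global Anal. Geom. 32 (2007).

\bibitem{millson} J. Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. 104 (1976).

\bibitem{PRV} K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. 85 (1967).

\bibitem{partha} R. Parthasarathy, \emph{Dirac operator and the discrete series}, Ann. of Math. 96 (1972).

\bibitem{raghunathan} M. S. Raghunathan, \emph{Vanishing theorems for cohomology groups associated to discrete subgroups of semisimple Lie groups}, Osaka J. Math. 3 (1966).

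\bibitem{rollenske} S. Rollenske, \emph{Lie-algebra Dolbeault cohomology and small deformations of nilmanifolds}, J. London Math. Soc. 79 (2009).

\bibitem{SV} S. Salamanca-Riba and D. Vogan, \emph{On the classification of unitary representations of reductive Lie groups}, Ann. of Math. 148 (1998).

\bibitem{snow} D. Snow, \emph{Invariant complex structures on reductive Lie groups}, J. Reine Angew. Math. 371 (1986).

\bibitem{sommese} A. Sommese, \emph{Submanifolds of abelian varieties}, Math. Ann. 233 (1978).

\bibitem{vogan} D. Vogan, \emph{The unitary dual of $\mathrm{GL}(n)$ over an Archimedean field}, Invent. Math. 83 (1986).

\bibitem{wong} H.-W. Wong, \emph{Dolbeault cohomological realization of Zuckerman modules associated with finite rank representations}, J. Funct. Anal. 129 (1995).

\end{thebibliography}
\end{document}
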